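# The nonzero weights in the second homology of a root-graded Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a root-graded Lie algebra over a commutative ring. Welte proved that the nonzero weights of $H_2(L)$ are degenerate sums, assuming that 2 is invertible in type $C$, and studied the corresponding weight spaces for matrix models of type $A$. We compute all these weight spaces, for every root-graded Lie algebra of irreducible type other than $C$ and rank at least 2. The answer is a single formula involving the centralizer of a long root vector. It also corrects Welte's answer in type $A_2$. In type $C_n$, $n\ge3$, we replace the invertibility of 2 by a weaker condition and compute the new weight spaces that appear.

## 1. Introduction

Let $k$ be any commutative unital ring. Let $R$ be a reduced irreducible root system of rank at least 2, finite or locally finite, with $0\notin R$. We count $B_2$ as type $C$, and call all roots of a simply laced system long.

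A Lie $k$-algebra is *$R$-graded* [W, Definition 5.2.13] if it has a root lattice grading $L=L_0\oplus\bigoplus_{\lambda\in R}L_\lambda$ such that:

* $L_0=\sum_\lambda T_\lambda$, where $T_\lambda=[L_\lambda,L_{-\lambda}]$;
* for each $\lambda\in R$ there are $e_\lambda\in L_\lambda$ and $f_\lambda\in L_{-\lambda}$ such that $h_\lambda=[e_\lambda,f_\lambda]$ acts on every $L_\nu$ as $\langle\nu,\lambda^\vee\rangle$.

The module $H_2(L)$ is the middle homology of $\Lambda^3L\to\Lambda^2L\to L$, where
$$d(x\wedge y)=[x,y],\qquad d(x\wedge y\wedge z)=[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y .$$
For perfect $L$, it is the kernel of the universal central extension $\mathfrak{uce}(L)=\Lambda^2L/d\Lambda^3L\to L$. We write $H_\gamma$ for its component of weight $\gamma$.

For $\gamma\ne0$, put $n_\gamma=\gcd\{\langle\gamma,\lambda^\vee\rangle:\lambda\in R\}$. A *degenerate sum* is a sum $\gamma$ of two linearly independent roots with $n_\gamma>1$.

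### Previous results

* Van der Kallen [K] classified degenerate sums and determined the universal central extensions of the perfect simply connected Chevalley Lie algebras.
* Over fields of characteristic zero, $H_2(L)=H_0$, and this space is known [ABG, Y].
* Gao and Shang [GS] treated $\mathfrak{sl}_3(D)$ and $\mathfrak{sl}_4(D)$ for associative $D$ having a $k$-basis containing 1. Each degenerate sum contributes $D/(pD+D[D,D])$, with $p=3$ and $p=2$ respectively.
* Welte's general theorem [W, Proposition 5.2.18] says that if $\gamma\neq0$ and $H_\gamma\ne0$, then $\gamma$ is a degenerate sum, $\gamma\notin R$, and $n_\gamma H_\gamma=0$. It assumes $\frac12\in k$ in type $C$. She gives formulas for $H_\gamma$ only for matrix models of types $A_2$ and $A_3$.

More recently, De Medts and Wiedemann [DW] constructed $G_2$- and $F_4$-graded Lie algebras over arbitrary rings. Voronetsky [V] computed Schur multipliers of root-graded Steinberg *groups* of rank at least 3. To my knowledge, the modules $H_\gamma$ have not been determined for general root-graded Lie algebras.

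### New results

For a long root $\alpha$, let $I_\alpha=\sum[L_\nu,L_{\nu'}]$, summed over short roots with $\nu+\nu'=\alpha$. For any root $\alpha$, let $P_\alpha=[[L_\alpha,L_{-\alpha}],L_\alpha]$.

**Theorem A.** *Let $L$ be $R$-graded, with $R$ not of type $C$. Write a degenerate sum as $\gamma=\alpha+\beta$, with $\alpha,\beta\in R$ and $\beta$ long. Let $\mathfrak c$ be the centralizer of $e_\beta$ in $L$, and put*
$$Q=\operatorname{span}\{[x,[f_\beta,x]]:x\in L_{\gamma/2}\},$$
*with $Q=0$ if $\gamma/2\notin R$. Then $y\mapsto e_\beta\wedge y$ induces an isomorphism*
$$L_\alpha\big/\big([\mathfrak c,\mathfrak c]_\alpha+Q\big)\ \cong\ H_\gamma .$$
*Moreover, $[\mathfrak c,\mathfrak c]_\alpha+Q$ equals the following submodule $N$.*

1. *If $n_\gamma=2$, then $N=P_\alpha+\sum[L_\nu,L_{\nu'}]+Q$. The sum runs over roots $\nu,\nu'\perp\beta$ with $\nu+\nu'=\alpha$.*
2. *If $n_\gamma=3$, then $xy=[[x,e_{\beta-\alpha}],[f_\beta,y]]$ makes $L_\alpha$ a unital algebra, and $N=3L_\alpha+I_\alpha+S$, where $S=\operatorname{span}\{x(yz)-y(xz)\}$.*

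The first three columns below list all degenerate sums outside type $C$, up to $\operatorname{Aut}R$ ([K, Table 1], [W, Corollary 5.2.11]). The last column is the specialization of Theorem A. In type $G_2$, $\mu$ denotes a short root.

| $R$ | $\gamma$ | $n_\gamma$ | $\alpha$ | $N$ |
|---|---|---|---|---|
| $A_2$ | $2\varepsilon_1-\varepsilon_2-\varepsilon_3$ | 3 | $\varepsilon_1-\varepsilon_2$ | $3L_\alpha+S$ |
| $G_2$ | $3\mu$ | 3 | long | $3L_\alpha+I_\alpha+S$ |
| $A_3=D_3$, $D_n$ | $2\varepsilon_1$ | 2 | $\varepsilon_1+\varepsilon_2$ | $P_\alpha$ |
| $B_n$, $n\ge3$ | $2\varepsilon_1$ | 2 | $\varepsilon_1+\varepsilon_2$ | $P_\alpha+Q$ |
| $B_3$ | $\varepsilon_1+\varepsilon_2+\varepsilon_3$ | 2 | $\varepsilon_3$ | $P_\alpha$ |
| $B_4$ | $\varepsilon_1+\dots+\varepsilon_4$ | 2 | $\varepsilon_3+\varepsilon_4$ | $P_\alpha+I_\alpha$ |
| $F_4$ | $2\varepsilon_1$ | 2 | $\varepsilon_1+\varepsilon_2$ | $P_\alpha+I_\alpha$ |
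| $G_2$ | $2\mu$ | 2 | short | $P_\alpha+Q$ |

Thus Welte's upper bound on the support becomes an exact computation. In particular, $\mathfrak{uce}(L)$ is supported on $R\cup\{0\}$ if and only if $N=L_\alpha$ for every degenerate sum. No coordinatization, freeness or finiteness hypothesis is needed.

**Theorem B.** *Let $L$ be $C_n$-graded, $n\ge3$. Assume that $L_\lambda=I_\lambda$ for every long root $\lambda$, which is automatic if $\frac12\in k$.*

1. *$L$ is perfect, and $H_\gamma=0$ unless $\gamma$ is zero or a long root.*
2. *Let $\gamma$ be a long root. Put $L^1=\bigoplus_{\langle\nu,\gamma^\vee\rangle=1}L_\nu$ and $Z=\bigoplus_{\eta\in R,\ \eta\perp\gamma}L_\eta$. Then*
$$\mathfrak{uce}(L)_\gamma\cong(\Lambda^2L^1/Z\cdot\Lambda^2L^1)_\gamma .$$
3. *If $L$ has hermitian coordinates in a unital algebra with involution $D$ (see §6), and $(D,D,D)$ is the span of the associators, then*
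$$H_{2\varepsilon_1}\cong\frac{\{a\in D:a+\bar a=0\}}{\{a-\bar a:a\in D\}+(D,D,D)} .$$

We do not treat weight zero or the types $A_1$ and $C_2$.

## 2. Preliminaries

We use the following facts repeatedly.

**(F1)** If $\lambda$ is long and $\nu\ne\pm\lambda$ is a root, then $|\langle\nu,\lambda^\vee\rangle|\le1$. In particular, if $\nu\perp\lambda$, then $L_{\pm\nu}$ commutes with $L_{\pm\lambda}$.

**(F2)** Suppose $\langle\nu,\lambda^\vee\rangle=1$ and $\nu+\lambda\notin R$. (The second condition is automatic for long $\lambda$.) Then $\operatorname{ad}f_\lambda:L_\nu\to L_{\nu-\lambda}$ is bijective, with inverse $\operatorname{ad}e_\lambda$. Indeed, $e_\lambda$ kills $L_\nu$, $f_\lambda$ kills $L_{\nu-\lambda}$, and $h_\lambda$ acts on these spaces as $1$ and $-1$.

**(F3)** If $L_\lambda=\sum[L_\nu,L_{\nu'}]$ for certain pairs of roots, then $T_\lambda\subseteq\sum(T_\nu+T_{\nu'})$, by the Jacobi identity.

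**(F4)** Outside type $C$, every root $\mu$ has a long root $\lambda$ with $\langle\mu,\lambda^\vee\rangle=1$. Hence $L_\mu=[L_\lambda,L_{\mu-\lambda}]$, and $L$ is perfect.

Write $\equiv$ for congruence modulo $d\Lambda^3L$. For $x\in L$ and $\omega\in\Lambda^2L$,
$$d(x\wedge\omega)=x\cdot\omega-x\wedge d\omega .\tag{1}$$
In particular,
$$x\wedge[y,z]\equiv[x,y]\wedge z+y\wedge[x,z].\tag{2}$$
Taking $x=h_\lambda$ in (1) gives $n_\gamma H_\gamma=0$, as in [K].

This recovers Welte's theorem outside type $C$. Roots $\mu$ have $n_\mu=1$, and twice a short root is a degenerate sum. For long $\mu$, (F4) and (2) give $L_\mu\wedge L_\mu\equiv0$.

A *root vector* is an element of some $L_\nu$ with $\nu\in R$.

**Lemma 1.** *Let $\gamma\notin R\cup\{0\}$. Let $\varphi$ be a linear map on $(\Lambda^2L)_\gamma$ that kills the boundaries of all triples of root vectors. If $\gamma=\mu+\mu'$ with $\mu,\mu'\in R$, and $\nu\ne\pm\mu,\pm\mu'$, then $\varphi$ kills $d(T_\nu\wedge L_\mu\wedge L_{\mu'})$.*

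*Proof.* Let $p\in L_\nu$, $q\in L_{-\nu}$ and $\omega\in L_\mu\wedge L_{\mu'}$. Since $d\omega=0$, (1) gives
$$d([p,q]\wedge\omega)=[p,q]\cdot\omega=d(p\wedge q\cdot\omega)-d(q\wedge p\cdot\omega).$$
Only root vectors occur on the right. ∎

**Notation and plan for Theorem A.** Put $e=e_\beta$, $f=f_\beta$, and $t_a=[a,f]$ for $a\in L_\beta$. The *degree* of a weight $\nu$ is $\langle\nu,\beta^\vee\rangle$. This gives a grading $L=\bigoplus_{i=-2}^2L^i$ with $L^{\pm2}=L_{\pm\beta}$. The maps $\operatorname{ad}f:L^1\to L^{-1}$ and $\operatorname{ad}e:L^{-1}\to L^1$ are mutually inverse.

Since $\gamma$ is not a root, $H_\gamma=(\Lambda^2L/d\Lambda^3L)_\gamma$. By (2), the map $\iota:L_\alpha\to H_\gamma$, $y\mapsto e\wedge y$, kills $[\mathfrak c,\mathfrak c]_\alpha$. Let $N$ be the explicit submodule in Theorem A. It suffices to prove:

* **(I)** $\iota$ is onto, $\iota(Q)=0$, and $N\subseteq[\mathfrak c,\mathfrak c]_\alpha+Q$.
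* **(II)** There is a linear map $\varphi:(\Lambda^2L)_\gamma\to L_\alpha/N$ that kills all boundaries and satisfies $\varphi(e\wedge y)=y+N$.

## 3. Proof of Theorem A when $n_\gamma=2$

If $\gamma=\mu+\mu'$ with distinct roots and $|\mu|\le|\mu'|$, then $\langle\mu,\mu'^\vee\rangle$ is even and has absolute value at most 1. So two roots with sum $\gamma$ are equal or orthogonal. By the table, $\gamma\neq2\beta$, and hence $\alpha\perp\beta$. Thus
$$(\Lambda^2L)_\gamma=(L_\beta\otimes L_\alpha)\oplus(\Lambda^2L^1)_\gamma .$$

Let $Z=\bigoplus_{\eta\in R,\ \eta\perp\beta}L_\eta$. It commutes with $L_{\pm\beta}$. Write $N=N_0+Q$, where
$$N_0=P_\alpha+[Z,Z]_\alpha\subseteq[\mathfrak c,\mathfrak c]_\alpha .$$
For $u,v\in L^1$, put $u\circ v=[u,[f,v]]$. For $z\in Z$, the Jacobi identity gives
$$u\circ v-v\circ u=[f,[u,v]],\qquad [e,u\circ v]=[u,v],\qquad [z,u\circ v]=[z,u]\circ v+u\circ[z,v].\tag{3}$$

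**Proof of (I).** By (2), $e\wedge(u\circ v)\equiv u\wedge v$. So $\iota$ kills $Q$, and its image contains the classes of $(\Lambda^2L^1)_\gamma$. These classes span $H_\gamma$, by (2) and the equality $L_\beta=[L^1,L^1]$. ∎

For (II), consider the $L_0$-module $V=L_\alpha/N_0$, and write $\bar t$ for the action of $t\in L_0$. Since $h_\alpha\in T_\alpha$, we have $2V=0$, so signs can be ignored in $V$. Also,
$$\bar T_\eta=0\quad\text{if }\eta\perp\beta\text{ or }\eta=\pm\beta .\tag{4}$$
For $\eta=\pm\alpha$ this holds by definition, and for $\eta=\pm\beta$ it follows from (F1). In the remaining cases, the Jacobi identity gives $[T_\eta,L_\alpha]\subseteq[Z,Z]_\alpha$.

**Lemma 2.** *There is a linear map $\rho:L_\beta\to\operatorname{End}V$ such that $\bar t=\rho([e,t])$ for all $t\in L_0$. The operators $\rho(a)$ commute with each other, and $\rho(e)=\mathrm{id}$.*

*Proof.* We first choose a long root $\delta$ of degree 1 and a root $\zeta\perp\beta$ such that
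$$\langle\zeta,\delta^\vee\rangle=1\quad\text{and}\quad m=\langle\delta,\zeta^\vee\rangle\text{ is odd}.$$
For any long $\delta$ of degree 1, the integer $\langle\alpha,\delta^\vee\rangle=\langle\gamma,\delta^\vee\rangle-1$ is odd, hence $\pm1$. So $\zeta=\pm\alpha$ works unless $|\beta|^2=2|\alpha|^2$. That happens only in the row $B_3$ of the table, with $\beta=\varepsilon_1+\varepsilon_2$. There we take $\delta=\varepsilon_1+\varepsilon_3$ and $\zeta=\varepsilon_1-\varepsilon_2$.

Define $\rho(a)=\overline{e_\delta\circ[f_\delta,a]}$. For $\nu$ of degree 1, $u\in L_\nu$ and $v\in L_{\beta-\nu}$, put
$$E(u,v)=\overline{u\circ v}-\rho([u,v]).$$
We show that $E=0$. By (3) and (4), $E$ is symmetric. By (F2), $E(e_\delta,\cdot)=0$.

Suppose $z\in L_\eta\subseteq Z$ and $u,v\in L^1$ are root vectors of total weight $\beta$. Then $[u,v]=0$ and $[z,u\circ v]\in T_\eta$. So (3) and (4) give
$$E([z,u],v)=E(u,[z,v]).\tag{5}$$

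If $\nu$ has degree 1 and $\langle\nu,\delta^\vee\rangle=1$, then $L_\nu=[L_{\nu-\delta},e_\delta]$, and (5) gives $E(L_\nu,\cdot)=0$. This applies to $\nu=\delta-\zeta$. For $u\in L_\delta$ we have $mu=[e_\zeta,[f_\zeta,u]]$, because $\delta+\zeta\notin R$. As $m$ is odd, (5) now gives $E(L_\delta,\cdot)=0$.

For any $\nu$ of degree 1, one of $\nu$ and $\beta-\nu$ pairs positively with $\delta^\vee$. By symmetry, $E=0$.

For $\nu$ of degree 1, $T_\nu$ is spanned by $L_\nu\circ L_{\beta-\nu}$. So $E=0$ says that $\bar t=\rho([e,t])$ on $T_\nu$. For $\nu$ of degree 0, both sides vanish on $T_\nu$. These spaces span $L_0$ by (F3), which proves the formula. Taking $t=h_\delta$ gives $\rho(e)=\mathrm{id}$.

Finally, $\rho(a)\in\bar T_\delta$ by definition. Put $v=[f_\delta,a]$. Since $\beta-\zeta\notin R$,
$$ma=[[e_\zeta,[f_\zeta,e_\delta]],v]=[[e_\zeta,v],[f_\zeta,e_\delta]].$$
So $\rho(a)$ also lies in $\bar T_\kappa$, where $\kappa=\beta-\delta+\zeta$. As $\kappa\perp\delta$, we have $[T_\delta,T_\kappa]=0$. Hence the operators $\rho(a)$ commute. ∎

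**Lemma 3.** *Let $x\in L^1$ and $x'\in L^{-1}$ be root vectors of total weight $\alpha$, and let $a\in L_\beta$. Then $[x,[t_a,x']]=\rho(a)[x,x']$ in $V$.*

*Proof.* Since $[t_a,[x,x']]=0$, the asserted identity is symmetric in $x$ and $x'$.

*Case 1: one of the two weights is long.* By symmetry, let $x\in L_\lambda$ with $\lambda$ long of degree $\pm1$. Since $\alpha-\lambda\in R$, (F1) gives $\langle\alpha,\lambda^\vee\rangle=1$, so $L_\lambda$ kills $L_\alpha$. By (F2), write $x'=[f_\lambda,y]$ with $y\in L_\alpha$. Put
$$r=[x,f_\lambda],\qquad s=[e_\lambda,[t_a,f_\lambda]].$$
Then $[r,y]=[x,x']$ and $[s,y]=[e_\lambda,[t_a,x']]$. Using (F2) again, $[r,[s,y]]=[x,[t_a,x']]$. By Lemma 2, $\bar r$ and $\bar s$ commute, so it suffices to show that $\bar s=\rho(a)$.

Since $[t_a,h_\lambda]=0$, we also have $s=[f_\lambda,[t_a,e_\lambda]]$. So $s$ is unchanged when $(\lambda,e_\lambda,f_\lambda)$ is replaced by $(-\lambda,f_\lambda,e_\lambda)$, and in computing $\bar s$ we may assume that $\lambda$ has degree 1. Then $[t_a,f_\lambda]=[f,[f_\lambda,a]]$, so $s=e_\lambda\circ[f_\lambda,a]$. By (3) and (F2), $[e,s]=a$, as required.

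*Case 2: both weights are short.* Let $x\in L_\lambda$ have degree 1. The roots $\lambda$ and $\gamma-\lambda=s_\beta(\alpha-\lambda)$ are short and have sum $\gamma$. They are not orthogonal, because $|\gamma|^2>|\beta|^2\ge2|\lambda|^2$. So $\lambda=\gamma/2$, and $x'$ has weight $(\alpha-\beta)/2$.

Write $\beta=\delta+\delta'$ with long roots of degree 1, ordered so that $\langle\alpha,\delta^\vee\rangle=-1$ and $\langle\alpha,\delta'^\vee\rangle=1$. By (F1), $T_\delta$ kills $x$ and $T_{\delta'}$ kills $x'$.

Write $a=[p,q]$ with $p\in L_\delta$ and $q\in L_{\delta'}$. Then $p\circ q\in T_\delta$, $q\circ p\in T_{\delta'}$, and $p\circ q-q\circ p=-t_a$. Therefore, in $V$,
$$\rho(a)[x,x']=[p\circ q,[x,x']]=[x,[p\circ q,x']]=-[x,[t_a,x']].\qquad∎$$

**Proof of (II).** For $a\in L_\beta$, $y\in L_\alpha$, and root vectors $u,v\in L^1$ of total weight $\gamma$, define
$$\varphi(a\wedge y)=\rho(a)y+N,\qquad\varphi(u\wedge v)=u\circ v+N .$$
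Here $[u,v]=0$, so $u\circ v=v\circ u$. Also $u\circ u\in Q$ for $u\in L_{\gamma/2}$. Since $2V=0$, the map $\varphi$ is well defined. It satisfies $\varphi(e\wedge y)=y+N$.

Consider triples of root vectors of total weight $\gamma$, sorted by their degrees. The pattern $(2,2,-2)$ has weight $\beta$ and does not occur.

* **$(2,0,0)$.** We have $d(a\wedge z\wedge z')=-a\wedge[z,z']$, and $[z,z']\in N_0$.
* **$(0,1,1)$.** By (3), $\varphi d(z\wedge u\wedge v)=[z,u\circ v]+\varphi([u,v]\wedge z)$. If $z$ has weight $\alpha$, the two terms cancel by Lemma 2. Otherwise $[u,v]=0$ and $u\circ v\in Z$, so both terms vanish.
* **$(2,1,-1)$.** We have $d(a\wedge u\wedge w)=u\wedge[a,w]-a\wedge[u,w]$. Its image is $-[u,[t_a,w]]-\rho(a)[u,w]$, which vanishes by Lemma 3.

It remains to treat $L_0\wedge L_\mu\wedge L_{\mu'}$ with $\mu+\mu'=\gamma$. Choose $\lambda$ as in (F4), so that $T_\mu\subseteq T_\lambda+T_{\mu-\lambda}$. Neither $\lambda$ nor $\mu-\lambda$ equals $\pm\mu$. If $\mu'\ne\mu$, then $\mu'\perp\mu$, so $\lambda\ne\pm\mu'$. In that case also $\mu-\lambda\ne\pm\mu'$, because $\gamma$ and $s_{\mu'}\gamma$ are not roots.

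The same argument applies to $T_{\mu'}$. Hence $L_0=\sum_{\nu\ne\pm\mu,\pm\mu'}T_\nu$, and Lemma 1 completes the proof. ∎

## 4. Proof of Theorem A when $n_\gamma=3$

Now $R$ is $A_2$ or $G_2$. The roots $\alpha$ and $\delta=\beta-\alpha$ are long and have degree 1. Since $\gamma$ has degree 3, we have $(\Lambda^2L)_\gamma=L_\beta\otimes L_\alpha$. Also $Q=0$.

For $y\in L_\alpha$, write $t_ay=[t_a,y]=[a,[f,y]]$. The map $x\mapsto[x,e_\delta]$ is a bijection $L_\alpha\to L_\beta$, and $xy=t_{[x,e_\delta]}y$. So the operators $t_a$ are exactly the left multiplications. By (F2), $[e,f_\delta]$ is a two-sided unit. Taking $z=1$ in the definition of $S$ shows that $xy-yx\in S$.

**Proof of (I).** We have $[t_a,e]=2a$. So (2) gives $e\wedge t_ay\equiv-2a\wedge y$. As $3H_\gamma=0$, the map $\iota$ is onto. The three summands of $N$ lie in $[\mathfrak c,\mathfrak c]$, for the following reasons.

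* The element $h_\alpha-h_\delta$ lies in $\mathfrak c$ and acts as 3 on $L_\alpha\subseteq\mathfrak c$.
* Since $[a,b]=0$ for $a,b\in L_\beta$, we have $[t_a,b]=[t_b,a]$. Hence $[t_a,t_b]\in\mathfrak c$.
* Two short roots with sum $\alpha$ have degrees 0 and 1, so their root spaces lie in $\mathfrak c$. ∎

**Proof of (II).** Define $\varphi(a\wedge y)=t_ay+N$. Then $\varphi(e\wedge y)=y+N$.

A homogeneous triple of weight $\gamma$ with nonzero boundary contains a vector of weight $\alpha$ or $\beta$. The long roots form a closed subsystem, so a long root is never the sum of a long and a short root. For triples of root vectors, this leaves four cases.

* **Weights $(\beta,\beta,-\delta)$.** Write the third vector as $[f,z]$ with $z\in L_\alpha$. Then $\varphi d(a\wedge b\wedge[f,z])=t_bt_az-t_at_bz$, which lies in $S$.

* **Weights $(\delta,\alpha,\alpha)$.** Here $d(v\wedge x\wedge y)=[y,v]\wedge x-[x,v]\wedge y$. Put $w=[f_\delta,[f_\delta,v]]$ and $c=[e,w]\in L_\alpha$. Then $[f,c]=w$ and $[e_\delta,w]=2[f_\delta,v]$. Since $L_{-\delta}$ kills $L_\alpha$,
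$$xc=[[x,e_\delta],w]=[x,[e_\delta,w]]=2[f_\delta,[x,v]].$$
So $[xc,e_\delta]=-2[x,v]$, and $\varphi([x,v]\wedge y)=(xc)y+N=y(xc)+N$. This is symmetric in $x$ and $y$, as required.

* **Weights $(\beta,\nu,\nu')$, with $\nu,\nu'$ short.** The image is $\pm t_a[x,x']$, which lies in $I_\alpha$.

* **Weights $(\alpha,\nu,\nu')$, with $\nu,\nu'$ short.** The image is $\pm[[x,x'],[f,y]]$, which lies in $I_\alpha$ by the Jacobi identity.

By (1), it remains to show that the subalgebra
$$K=\{t\in L_0:\varphi(t\cdot\omega)=0\text{ for all }\omega\in(\Lambda^2L)_\gamma\}$$
equals $L_0$. It contains $3L_0$. By Lemma 1, it contains $T_\nu$ for $\nu\ne\pm\alpha,\pm\beta$. Since $T_\alpha\subseteq T_\beta+T_\delta$, it suffices to prove $T_\beta\subseteq K$.

Let $a,b\in L_\beta$. Since $[f,[f,y]]=0$, we have $[t_b,[f,y]]=-[f,t_by]$. Hence
$$t_{[t_b,a]}y=[[t_b,a],[f,y]]=t_bt_ay+t_at_by .$$
It follows that $\varphi(t_b\cdot(a\wedge y))=t_bt_ay+2t_at_by+N=0$. So $t_b\in K$.

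Now let $g\in L_{-\beta}$, and put $b=[e,[e,g]]$. Then $[t_b,f]=[f,[f,b]]=4g$. Therefore
$$4[a,g]=[t_b,t_a]-t_{[t_b,a]}\in K,$$
and so $[a,g]\in K$. This proves (II) and Theorem A. ∎

## 5. Explicit forms

**The last column of the table.** Suppose $n_\gamma=2$. Then $\alpha$ is a sum of two roots orthogonal to $\beta$ only in the rows $B_4$ and $F_4$. In $B_4$, the only such pair is $\varepsilon_3,\varepsilon_4$, which gives $I_\alpha$.

In $F_4$, the pairs consist of the roots $\frac12(\varepsilon_1+\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)$. Put $\nu=\frac12\sum\varepsilon_i$. By (F2), $L_{\varepsilon_1}=[e_\nu,L_{\varepsilon_1-\nu}]$. Since $e_\nu$ kills $L_{\varepsilon_2}$,
$$Q\subseteq[L_{\varepsilon_1},L_{\varepsilon_2}]\subseteq[L_\nu,L_{\alpha-\nu}].$$
Thus $N=P_\alpha+I_\alpha$.

**Type $B$.** Let $A$ be a commutative associative unital $k$-algebra. Let $(M,b)$ be a symmetric bilinear $A$-module containing a vector $u$ with $b(u,u)=2$. Add $n\geq3$ orthogonal hyperbolic pairs $v_{\pm i}$. The exterior square over $A$ is then a Lie algebra, with bracket induced by the action $(x\wedge y)z=b(y,z)x-b(x,z)y$.

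The subalgebra generated by the spaces $Av_i\wedge v_j$ ($i\ne\pm j$) and $v_i\wedge M$ is $B_n$-graded. The table gives
$$H_{2\varepsilon_1}\cong A\big/\big(2A+\operatorname{span}_k\{b(x,x):x\in M\}\big),$$
$$H_{\varepsilon_1+\varepsilon_2+\varepsilon_3}\cong M/\operatorname{span}\{b(x,y)z+b(z,y)x-b(x,z)y\}\qquad(n=3),$$
$$H_{\varepsilon_1+\dots+\varepsilon_4}\cong A/b(M,M)\qquad(n=4).$$

**Types $F_4$ and $G_2$.** Suppose $L$ has the usual coordinates (compare [DW]). That is, its long root spaces are copies of $A$, and its short root spaces are copies of a conic algebra $\mathcal C$ or a cubic norm structure $J$, respectively, and up to sign and conjugation:

* brackets of short root vectors landing in a long root space are given by the linearized norm $n(\cdot,\cdot)$ or the trace form $T(\cdot,\cdot)$;
* the triple product on a long root space is $2abc$;
* in type $G_2$, the triple product on a short root space is the Jordan triple product, and $[x,[f_\beta,x]]=2x^\sharp$.

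Since $n(1,1)=2$, $T(1,1)=3$ and $\{x,1,1\}=2x$, the table gives
$$F_4:\ H_{2\varepsilon_1}\cong A/n(\mathcal C,\mathcal C);\qquad G_2:\ H_{2\mu}\cong J/\{J,J,J\},\quad H_{3\mu}\cong A/T(J,J).$$

**A correction in type $A_2$.** Let $D$ be a unital alternative algebra. Let $L$ be the associated $A_2$-graded algebra of [W, §6.3], in which $[E_{ij}a,E_{jl}b]=E_{il}(ab)$ for distinct $i,j,l$. For $\gamma=2\varepsilon_1-\varepsilon_2-\varepsilon_3$, the product in Theorem A is that of $D$. Therefore
$$H_\gamma\cong D\big/\big(3D+\operatorname{span}\{x(yz)-y(xz)\}\big).\tag{6}$$
For associative $D$, this is the formula of Gao and Shang.

Theorem 6.3.12 of [W] asserts instead that $H_\gamma\cong D_3$, where $D_3$ is a certain quotient of $D/(3D+D[D,D]+(D,D,D))$.

**Proposition 4.** *There is a finite-dimensional unital alternative $\mathbb F_3$-algebra $D$ with $\dim H_\gamma>\dim D_3$.*

*Proof.* Start with the free unital nonassociative algebra on $x_1,x_2,x_3$. Set every monomial with a repeated letter equal to zero, and impose
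$$(x_{\pi1},x_{\pi2},x_{\pi3})=\operatorname{sgn}(\pi)(x_1,x_2,x_3)\qquad(\pi\in S_3).$$
All other associators of monomials vanish, so the resulting algebra $D$ is alternative.

Modulo $D[D,D]+(D,D,D)$, any two monomials in the same letters are equal. Hence $\dim D_3\le1+3+3+1=8$.

The part of (6) of degree at most 2 has dimension 7. Given $g_1,g_2,g_3\in\mathbb F_3$ with sum zero, define a functional on the part of degree 3 by
$$\tau(x_i(x_jx_l))=\tau((x_jx_l)x_i)=g_l .$$
Its value on $(x_i,x_j,x_l)$ is $g_j-g_l$. Since $g_1-g_2=g_2-g_3=g_3-g_1$, this value is alternating in $(i,j,l)$. So $\tau$ is well defined on $D$. By construction, it kills $x(yz)-y(xz)$ for all monomials $x,y,z$ of total degree 3. There is a two-dimensional space of such functionals, so $\dim H_\gamma\ge9$. ∎

The gap is in the proof of [W, Lemma 6.3.11]. It establishes $z_\gamma(ab,c)=z_\gamma(a,cb)$, but then uses $z_\gamma(ab,c)=z_\gamma(a,bc)$.

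## 6. Proof of Theorem B

Put $\varepsilon_{-i}=-\varepsilon_i$. For $a\in L_{2\varepsilon_1}$ and $\nu=\varepsilon_1-\varepsilon_2$, we have $[e_\nu,[f_\nu,a]]=2a$. So the hypothesis holds when $\frac12\in k$.

**Part 1.** Short root spaces lie in $[L_0,L]$, and long root spaces lie in $[L,L]$ by hypothesis. So $L$ is perfect.

Up to the Weyl group, the nonzero weights of $\Lambda^2L$ with $n_\gamma>1$ are $2\varepsilon_1$, $4\varepsilon_1$ and $2\mu$, where $\mu=\varepsilon_1+\varepsilon_2$.

Both $L_{2\varepsilon_1}=I_{2\varepsilon_1}$ and $L_\mu=[L_{\varepsilon_1-\varepsilon_3},L_{\varepsilon_2+\varepsilon_3}]$ are spanned by brackets of elements that centralize them. By (2), $L_{2\varepsilon_1}\wedge L_{2\varepsilon_1}\equiv0$ and $L_\mu\wedge L_\mu\equiv0$. Also by (2), every element of $L_{2\varepsilon_1}\wedge I_{2\varepsilon_2}$ is congruent to an element of $L_\mu\wedge L_\mu$. Thus $H_{4\varepsilon_1}=H_{2\mu}=0$.

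**Part 2.** Let $\gamma=2\varepsilon_1$, and take degrees with respect to $\gamma^\vee$. Then
$$(\Lambda^2L)_\gamma=(L_0\otimes L_\gamma)\oplus(\Lambda^2L^1)_\gamma .$$
Put $W=(\Lambda^2L^1/Z\cdot\Lambda^2L^1)_\gamma$. The map $d:W\to L_\gamma$ is a surjection of $L_0$-modules. By (1), there is a natural surjection $W\to\mathfrak{uce}(L)_\gamma$. We construct a left inverse.

For any single $j\ne\pm1$, the space $L_{\varepsilon_1+\varepsilon_j}\wedge L_{\varepsilon_1-\varepsilon_j}$ spans $W$. Indeed, let $l\ne\pm1,\pm j$ and $\eta=\varepsilon_l-\varepsilon_j$. Then $L_{\varepsilon_1+\varepsilon_l}=[e_\eta,L_{\varepsilon_1+\varepsilon_j}]$ by (F2), and $[e_\eta,u]\wedge v=-u\wedge[e_\eta,v]$ in $W$.

For $\nu$ of degree 1, $u\in L_\nu$, $w\in L_{-\nu}$ and $\omega\in W$, we claim that
$$[u,w]\cdot\omega=u\wedge[w,d\omega]\quad\text{in }W.\tag{7}$$
Since $n\ge3$, we may take $\omega=p\wedge q$, where the weights $\varepsilon_1\pm\varepsilon_j$ of $p$ and $q$ both differ from $\nu$. Then $u$ kills $p$ and $q$, while $z=[w,p]$ and $z'=[w,q]$ lie in $Z$. So
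$$[u,w]\cdot\omega=[u,z]\wedge q+p\wedge[u,z']=u\wedge([z,q]+[p,z'])=u\wedge[w,[p,q]],$$
which proves (7).

By (F3), $L_0$ is spanned by the $T_\nu$ with $\nu$ of degree 0 or 1. Those of degree 0 act trivially on $W$. By (7), those of degree 1 kill $\ker(d|_W)$. We can therefore define $\varphi:(\Lambda^2L)_\gamma\to W$ to be the projection on $(\Lambda^2L^1)_\gamma$, and set
$$\varphi(t\wedge d\omega)=t\cdot\omega\qquad(t\in L_0,\ \omega\in W).$$

We check that $\varphi$ kills the boundary of every homogeneous triple, sorted by degrees.

* **$(0,1,1)$.** This follows from (1) and the definitions.
* **$(0,0,2)$.** If the first two entries lie in $L_0$, this says that $W$ is an $L_0$-module. Otherwise they have weights $\pm\eta$, and it says that $T_\eta$ acts trivially on $W$.
* **$(1,-1,2)$.** The first two weights are opposite, and this is (7).
* **$(-2,2,2)$.** We have $L_{-\gamma}=[L^{-1},L^{-1}]$. For $\omega\in\Lambda^2L_\gamma$, the identity $d([w,w']\wedge\omega)=d(w\wedge w'\cdot\omega)-d(w'\wedge w\cdot\omega)$ reduces this case to the previous one.

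So $\varphi$ induces the required left inverse.

**Part 3.** Let $s_i$ be the sign of $i$. *Hermitian coordinates* are linear isomorphisms $x_{ij}:D\to L_{\varepsilon_i-\varepsilon_j}$, for $i\ne\pm j$, such that:

* $x_{ij}(a)=-s_is_j\,x_{-j,-i}(\bar a)$;
* $[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)$ when $|i|,|j|,|l|$ are distinct;
* $[x_{ij}(a),x_{j,-i}(1)]=0$ if and only if $a+\bar a=0$.

Put $z_j(a,b)=x_{1j}(a)\wedge x_{j,-1}(b)$ for $j\ne\pm1$. These bilinear symbols generate $(\Lambda^2L^1)_\gamma$, subject only to $z_{-j}(a,b)=z_j(\bar b,\bar a)$. The short root vector $x_{jl}(c)\in Z$ imposes exactly the relations
$$z_l(ac,b)=z_j(a,cb)\qquad(l\ne\pm j).$$

Long root vectors in $Z$ impose nothing further. Indeed, the spanning statement in Part 2, applied to $2\varepsilon_j$, gives $L_{2\varepsilon_j}=[L_{\varepsilon_j+\varepsilon_l},L_{\varepsilon_j-\varepsilon_l}]$ for any $l\ne\pm j$, and we can choose $l\ne\pm1$.

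Taking $c=1$ shows that all the $z_j$ coincide. Their common value $z$ then satisfies $z(a,b)=z(ab,1)$. The remaining relations say exactly that $z(\cdot,1)$ kills the associators and the elements $a-\bar a$. Hence
$$W\cong D\big/\big(\{a-\bar a\}+(D,D,D)\big).$$
By the third axiom, the kernel of $d$ consists of the classes of those $a$ with $a+\bar a=0$. ∎

**Example.** Let $D$ be associative, with $1=c+\bar c$ for some $c\in D$. The matrices $x_{ij}(a)=aE_{ij}-s_is_j\bar aE_{-j,-i}$ generate a Lie algebra satisfying all the hypotheses of Theorem B. For $D=M_2(k)$ with the adjugate involution, we obtain $H_{2\varepsilon_1}\cong(k/2k)^2$. So without $\frac12\in k$, root spaces need not lift bijectively to the universal central extension.
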